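\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Decoupling of a whole Kaluza-Klein tower of bulk neutrinos
from lepton flavor violating loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single Kaluza-Klein neutrino decouples from $\mu\to e\gamma$ because its
mixing angle falls with its mass. We determine when the same is true of an
infinite tower. The one-loop amplitudes for $\mu\to e\gamma$, $\mu\to 3e$
and $\mu$--$e$ conversion are summed to all orders in the mixing, for an
arbitrary spectrum of Dirac singlets. We obtain necessary and sufficient
conditions for decoupling, and they are different for $\mu\to e\gamma$ and
$\mu\to 3e$. With one extra dimension the first amplitude is finite, while
the second diverges logarithmically with a coefficient that is independent
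of the geometry. In the Randall-Sundrum model we also find the finite part.
For one bulk fermion we derive a lower bound on
$B(\mu\to 3e)/B(\mu\to e\gamma)$ that holds for every spectrum above a
given mass and for every cutoff.
\end{abstract}

\section{Introduction}

Gauge singlet fermions that propagate in extra dimensions give a natural
origin for small Dirac neutrino masses, whether the extra dimensions are
large and flat \cite{flat} or warped as in the Randall-Sundrum (RS) model
\cite{RS,GN}. Their Kaluza-Klein (KK) modes mix with the Standard Model (SM)
neutrinos and induce rare muon processes at one loop. Cheng and Li \cite{CL}
showed how decoupling \cite{AC} works for one such mode. If it has a Yukawa
mass $m_1$ and a gauge invariant mass $M_1\gg m_1,M_W$, then
\begin{equation}
B(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\,\zeta^2\theta_L^4,
\qquad \theta_L\simeq\frac{m_1}{M_1},
\label{CL}
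\end{equation}
where $\zeta$ is a flavor mixing factor. They left open whether the sum over
the tower converges, and whether it decouples.

The tower has been summed in particular geometries, with the loops evaluated
at lowest order in the mixing. Faraggi and Pospelov \cite{FP} treated large
dimensions. Kitano \cite{kitano} found a convergent sum for $\mu\to e\gamma$
in the RS model. Ioannisian and Pilaftsis \cite{IP} found that the $Z$
penguin and box loops contain a cutoff dominated double sum, quartic in the
Yukawa couplings, which they evaluated for two to six flat dimensions.
De~Gouv\^ea, Giudice, Strumia and Tobe \cite{GGST} organized these effects,
including the quartic terms, by effective operators. For models with the SM
fields in the bulk, dipole amplitudes have been computed with five
dimensional propagators \cite{CGTT,MNS}, and Ref.~\cite{MNS} keeps the
Yukawa couplings to all orders. We borrow from that work the idea of summing
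the tower before doing the loop integral.

A simple example shows why more than one decoupling condition is needed.
Take $N$ modes with a common mass $M$ and a common Yukawa mass $m$. They act
as one state with $\theta^2\simeq Nm^2/M^2$. The $\mu\to e\gamma$ amplitude
is proportional to $\theta^2$, but the $Z$ penguin also has the well known
term \cite{IlP,TBBJ}
\begin{equation}
\theta^4\,\frac{M^2}{M_W^2}=\left(\frac{Nm^2}{MM_W}\right)^2 .
\end{equation}
With one extra dimension the number of modes with mass of order $M$ grows
like $M$. Then $\theta^2$ vanishes as $M\to\infty$, and this term does not.

In this paper we treat an arbitrary tower, with Dirac masses $M_n$ and
Yukawa masses $m_n$, without expanding in $m_n/M_n$. Decoupling turns out to
be decided by two numbers,
\begin{equation}
S_1=\sum_n\frac{|m_n|^2}{M_n^2+2M_W^2},\qquad
S_2=\sum_{k}\Bigg(\sum_{e^k\le M_n/M_W<e^{k+1}}
\frac{|m_n|^2}{M_nM_W}\Bigg)^{2}.
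\label{S12}
\end{equation}
The sum for $\mu\to e\gamma$ always converges, and it decouples if and only
if $S_1\to0$ (Sec.~3). For $M_n\ge2M_W$, the sum for $\mu\to3e$ converges if
and only if $S_2<\infty$, and it decouples if and only if $S_2\to0$
(Sec.~4). These statements refer to the amplitudes as matrices in flavor
space, since one entry can always be removed by a special choice of flavor
couplings. We then bound the ratio of the two rates (Sec.~5) and work out
the case of one extra dimension (Sec.~6). The loop functions for individual
mass eigenstates are taken from the literature. To our knowledge the
summation formulas, the two criteria, the bound on the ratio and the
evaluation of the quartic term in the RS model are new.

\section{Mixing angles of a tower of bulk neutrinos}

We assume that the SM fields, with one Higgs doublet, are confined to a
brane and that total lepton number is conserved. We first keep a finite
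number $N$ of singlet modes, which may belong to several bulk fermions. In
the basis where the charged lepton masses are diagonal, the neutrino mass
terms are
\begin{equation}
\begin{pmatrix}\bar\nu^L,&\bar\psi^L\end{pmatrix}\mathbb{M}\,\psi^R,
\qquad
\mathbb{M}=\begin{pmatrix}m\\ D\end{pmatrix},\qquad
D=\mathrm{diag}(M_n).
\end{equation}
The columns $m_n$ of the $3\times N$ matrix $m$ are vectors in
$(e,\mu,\tau)$ space. A zero mode has $M_n=0$. Let the mass eigenstates
$\nu_i$ have squared masses $x_iM_W^2$, and write
$\nu_l^L=\sum_iU_{li}\nu_i^L$. The flavor vectors $U_i$ obey
$\sum_iU_iU_i^\dagger=1$.

We shall not need the individual masses and angles. The loops depend on them
only through the $3\times3$ matrix
\begin{equation}
\Theta(t)=\sum_iU_iU_i^\dagger\,h_{x_i}(t),\qquad
h_x(t)=\frac{x}{x+t},
\label{Theta}
\end{equation}
which is the squared heavy-light mixing angle seen at Euclidean momentum
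$Q^2=tM_W^2>0$. It is the upper left block of
$\mathbb{M}(\mathbb{M}^\dagger\mathbb{M}+Q^2)^{-1}\mathbb{M}^\dagger$, so
\begin{equation}
\Theta=m\,(A+m^\dagger m)^{-1}m^\dagger,\qquad A=D^\dagger D+Q^2 .
\end{equation}
Define $K=mA^{-1}m^\dagger$. The identity
$mA^{-1}(A+m^\dagger m)=(1+K)m$ gives
$m(A+m^\dagger m)^{-1}=(1+K)^{-1}mA^{-1}$, and hence
\begin{equation}
\Theta(t)=\frac{K(t)}{1+K(t)},\qquad
K(t)=\sum_n\frac{m_nm_n^\dagger}{M_n^2+tM_W^2}.
\label{master}
\end{equation}
This is exact, and it contains only Lagrangian parameters.

For Hermitian matrices we write $X\le Y$ when $Y-X$ has no negative
eigenvalue, and $\|X\|$ for the largest absolute eigenvalue. Adding a mode
increases $K$. Inversion reverses the order of positive matrices, so adding
a mode also increases $\Theta=1-(1+K)^{-1}$. Since $0\le\Theta\le1$, the
matrix $\Theta(t)$ has a limit as $N\to\infty$, whatever the order in which
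the modes are added.

Two special situations will recur. We call a tower \emph{heavy} if its KK
masses satisfy $M_n\ge M_1\ge2M_W$ and the zero mode Yukawa masses, which
are of the order of the light neutrino masses, are neglected. The zero modes
then drop out and $\mathbb{M}^\dagger\mathbb{M}\ge M_1^2$. There are three
massless neutrinos, and all other eigenstates have
$x_i\ge x_*\equiv M_1^2/M_W^2\ge4$. Thus
\begin{equation}
h_{x_*}(t)\,\Theta_0\le\Theta(t)\le\Theta_0,\qquad
\Theta_0\equiv\sum_{x_i>0}U_iU_i^\dagger=\frac{K(0)}{1+K(0)} .
\label{Theta0}
\end{equation}
This expression for the tree level mixing $\Theta_0$ is known \cite{IP}.

The other situation is that of \emph{one bulk fermion}, as in
Ref.~\cite{CL}. All the $m_n$ are then parallel to a unit vector $u$, and
\begin{equation}
\Theta(t)=\theta^2(t)\,uu^\dagger,\qquad \zeta=|u_eu_\mu| .
\end{equation}
For a heavy tower we write $\theta_0^2=\tr\Theta_0$.

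\section{$\mu\to e\gamma$: the tower in the gauge boson loop}

The one-loop branching ratio is \cite{CL,IlP,ADGH}
\begin{equation}
B(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\,|\mathcal{G}_{e\mu}|^2,\qquad
\mathcal{G}=\sum_iU_iU_i^\dagger\,G(x_i),
\label{BR}
\end{equation}
with the loop function\footnote{This is $2G_\gamma$ of
Refs.~\cite{IlP,ADGH}. It equals $F(0)-F(x)$ of Ref.~\cite{CL} when the
logarithm in $F$ is taken as $+18x^3\ln x$, as in Ref.~\cite{kitano}.
Eq.~(\ref{BR}) is normalized to the muon width without mixing. For a heavy
tower the change in that width divides it by
$(1-\Theta_0)_{ee}(1-\Theta_0)_{\mu\mu}$.}
\begin{equation}
G(x)=\frac{x(1-6x+3x^2+2x^3-6x^2\ln x)}{2(1-x)^4}
=\int_0^\infty dt\,\frac{3t^2}{(1+t)^4}\,h_x(t).
\label{G}
\end{equation}
The second form follows by partial fractions. Inserting it in
Eq.~(\ref{BR}) and using Eq.~(\ref{master}), we sum the tower:
\begin{equation}
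\mathcal{G}=\int_0^\infty dt\,\frac{3t^2}{(1+t)^4}\;\frac{K(t)}{1+K(t)} .
\label{dipole}
\end{equation}
The weight is positive and integrates to one. Hence $0\le\mathcal{G}\le1$,
and $\mathcal{G}$ increases with every added mode. \emph{The KK sum for
$\mu\to e\gamma$ therefore converges for every spectrum.} If $K$ is finite
and a subscript $N$ denotes truncation, then
$\Theta-\Theta_N=(1+K_N)^{-1}(K-K_N)(1+K)^{-1}$. This bounds the truncation
error at any coupling strength:
\begin{equation}
\|\mathcal{G}-\mathcal{G}_N\|\le\sum_{n>N}\frac{|m_n|^2}{M_n^2}.
\end{equation}

To decide decoupling we compare $G(x)$ with $h_x(2)$. As a function of
$1/t$, $h_x$ is concave, and the mean of $1/t$ with the weight in
Eq.~(\ref{G}) is $1/2$. Jensen's inequality gives $G(x)\le h_x(2)$. In the
other direction $h_x(t)\ge\min(1,2/t)\,h_x(2)$, and the mean of
$\min(1,2/t)$ is $8/27+7/27=5/9$. Multiplying by $U_iU_i^\dagger$ and
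summing, we get $\frac59\Theta(2)\le\mathcal{G}\le\Theta(2)$. Now
$S_1=\tr K(2)$, so $S_1/3\le\|K(2)\|\le S_1$, and
\begin{equation}
\frac59\,\frac{S_1}{3+S_1}\le\|\mathcal{G}\|\le\frac{S_1}{1+S_1}.
\label{crit1}
\end{equation}
\emph{Along any family of models, $\mathcal{G}\to0$ if and only if
$S_1\to0$.} We have made no assumption on the masses, so this includes large
extra dimensions with many modes below $M_W$.

For a heavy tower, Eq.~(\ref{Theta0}) gives the sharper statement
\begin{equation}
G(x_*)\,\Theta_0\le\mathcal{G}\le\Theta_0,\qquad
1-G(x)\le\int_0^\infty\frac{3\,dt}{(1+t)(x+t)}=\frac{3\ln x}{x-1}.
\end{equation}
With one bulk fermion, the extension of Eq.~(\ref{CL}) to the whole tower is
thus
\begin{equation}
B(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\,\zeta^2\,\theta_0^4\,\bar G^2,
\qquad
\theta_0^2=\frac{\sum_n|m_n|^2/M_n^2}{1+\sum_n|m_n|^2/M_n^2},
\qquad G(x_*)\le\bar G\le1 .
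\label{CLtower}
\end{equation}
For $M_1\ge10$~TeV, $\bar G$ differs from one by less than $0.2\%$.

With two or more flat extra dimensions $S_1$ diverges as the cutoff is
removed, and so does the amplitude computed at lowest order in the mixing.
The full one-loop sum instead saturates at $|\mathcal{G}_{e\mu}|=\zeta$,
however heavy the first mode may be.

\section{$\mu\to3e$: the tower in the $Z$ penguin and box loops}

The decay $\mu\to3e$ also involves the off-shell photon, $Z$ penguin and box
form factors. For Dirac neutrinos they are \cite{IlP,ADGH}
\begin{align}
\mathcal{F}_\gamma&=\sum_iU_iU_i^\dagger F_\gamma(x_i),\notag\\
\mathcal{F}_Z&=\sum_iU_iU_i^\dagger F_Z(x_i)
+\sum_{i,j}U_iU_i^\dagger U_jU_j^\dagger\,G_Z(x_i,x_j),\notag\\
\mathcal{F}_B&=-2\sum_{i,j}|U_{ei}|^2\,U_{ej}U_{\mu j}^*\,F_X(x_i,x_j),
\end{align}
where the $e\mu$ entries of the first two matrices enter the amplitude. With
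$a_k(x)=1/(1-x)+x^k\ln x/(1-x)^2$, the loop functions are
\begin{align}
F_\gamma(x)&=\frac{x(7x^2-x-12)}{12(1-x)^3}
-\frac{x^2(x^2-10x+12)}{6(1-x)^4}\ln x,
\qquad F_Z(x)=-\frac52\,x\,a_1(x),\notag\\
G_Z(x,y)&=-\frac{1}{2(x-y)}\left[\frac{x^2(1-y)}{1-x}\ln x
-\frac{y^2(1-x)}{1-y}\ln y\right],\notag\\
F_X(x,y)&=-\Big(1+\frac{xy}{4}\Big)\frac{a_2(x)-a_2(y)}{x-y}
+2xy\,\frac{a_1(x)-a_1(y)}{x-y}.
\end{align}
Each of them is an integral over $h_x$ and $h_y$, as one verifies again by
partial fractions. From here on all $t$ integrals run from $0$ to $\infty$:
\begin{align}
F_\gamma(x)&=-\int dt\,\frac{t(12+10t+t^2)}{6(1+t)^4}\,h_x,
\qquad F_Z(x)=-\int dt\,\frac{5t}{2(1+t)^2}\,h_x,\notag\\
G_Z(x,y)&=\frac12\int dt\left[\frac{h_x+h_y}{1+t}-h_xh_y\right],\notag\\
F_X(x,y)&=-\int\frac{dt}{(1+t)^2}
\left[1-h_x-h_y+\Big(1+2t+\frac{t^2}{4}\Big)h_xh_y\right].
\end{align}
The dependence on $x$ and $y$ factorizes under the integral, so the double
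sums can be done with Eq.~(\ref{Theta}):
\begin{align}
\mathcal{F}_\gamma&=-\int dt\,\frac{t(12+10t+t^2)}{6(1+t)^4}\,\Theta,
\label{Fg}\\
\mathcal{F}_Z&=\int dt\left[\frac{2-3t}{2(1+t)^2}\,\Theta
-\frac12\,\Theta^2\right],\label{FZ}\\
\mathcal{F}_B&=\int\frac{2\,dt}{(1+t)^2}\left[-\Theta_{e\mu}
+\Big(1+2t+\frac{t^2}{4}\Big)\Theta_{ee}\Theta_{e\mu}\right].\label{FB}
\end{align}
Conversion in nuclei needs in addition the boxes with $u$ and $d$ quarks
\cite{ADGH}. For massless internal quarks these are respectively $-4$ and
$+1$ times $\int dt\,\Theta_{e\mu}/(1+t)^2$. All three muon processes are
thus fixed by the one function $K(t)$.

The gauge invariant four-fermion amplitudes of $\mu\to3e$, with a
right-handed and a left-handed electron current, are proportional to
$\mathcal{R}_{e\mu}$ and $\mathcal{L}$, where
\begin{equation}
\mathcal{R}=\mathcal{F}_\gamma-\mathcal{F}_Z,\qquad
\mathcal{L}=-\tfrac12\mathcal{F}_B-(\mathcal{F}_Z+2s_W^2\mathcal{R})_{e\mu}.
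\end{equation}
For the rest of this Section we take a heavy tower. Eqs.~(\ref{Fg}) and
(\ref{FZ}) give
\begin{equation}
\mathcal{R}=\sum_iU_iU_i^\dagger f_R(x_i)+\frac12\int dt\,\Theta^2,
\qquad f_R(x)=\int dt\,w_R\,h_x,\qquad
w_R=\frac{8t^3+2t^2-15t-6}{6(1+t)^4}.
\label{R}
\end{equation}

We first show that the two terms cannot cancel. By Descartes' rule $w_R$
changes sign once, from negative to positive, at some $t_0>0$. For
$x\ge y>0$ the ratio $\rho(t)=h_x/h_y$ is nondecreasing, with $\rho(0)=1$.
Therefore
\begin{equation}
f_R(x)-\rho(t_0)f_R(y)=\int dt\,w_R\,h_y\,[\rho(t)-\rho(t_0)]\ge0 ,
\end{equation}
so $f_R$ is nondecreasing from any point where it is positive. Since
$f_R(4)=(284\ln4-366)/81>1/3$, we conclude that
\begin{equation}
\mathcal{R}\ge f_R(x_*)\,\Theta_0+\frac12\int dt\,\Theta^2,
\qquad f_R(x_*)>\frac13 .
\label{Rlow}
\end{equation}

Next we relate the second term to $S_2$. Put $\tau(t)=\tr K(t)$ and
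$b_n=|m_n|^2/(M_nM_W)$. Direct integration gives
\begin{equation}
\int dt\,\tau^2=\sum_{n,n'}b_nb_{n'}\,\chi\Big(\ln\frac{M_n}{M_{n'}}\Big),
\qquad \chi(y)=\frac{y}{\sinh y}.
\end{equation}
Let $\sigma_k$ be the sum of the $b_n$ in the $k$th mass interval of
Eq.~(\ref{S12}), so that $S_2=\sum_k\sigma_k^2$. The function $\chi$ is
positive and decreases with $|y|$. Two modes in the same interval have
$1\ge\chi\ge\chi(1)>5/6$. Two modes whose intervals differ by $d\ge1$ have
$\chi\le\chi(d-1)$. Furthermore $\sum_k\sigma_k\sigma_{k+d}\le S_2$ by the
Schwarz inequality, and $\sum_{j\ge1}\chi(j)\le\int_0^\infty\chi\,dy=\pi^2/4$.
Hence
\begin{equation}
\frac56\,S_2\le\int dt\,\tau^2\le\Big(3+\frac{\pi^2}{2}\Big)S_2\le8S_2 .
\label{shell}
\end{equation}

We can now bound $\mathcal{R}$ on both sides. For the upper bound use
$|w_R|\le4/[3(1+t)]$, $\tr\Theta\le\tau$ and $\tr\Theta^2\le\tau^2$. The
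Schwarz inequality then gives $\tr\mathcal{R}\le\frac43\sqrt{8S_2}+4S_2$.
For the lower bound let $\kappa=\|K(0)\|$. No eigenvalue of $K(t)$ exceeds
$\kappa$, so $\tr\Theta^2\ge\tau^2/[3(1+\kappa)^2]$, and Eq.~(\ref{Rlow})
implies
\begin{equation}
\tr\mathcal{R}\ge\frac{\kappa}{3(1+\kappa)}+\frac{5S_2}{36(1+\kappa)^2}.
\label{Rkappa}
\end{equation}
Keeping the first term if $\kappa\ge1$ and the second if $\kappa\le1$, we
arrive at
\begin{equation}
\min\Big(\frac16,\frac{S_2}{30}\Big)\le\tr\mathcal{R}
\le4\big(\sqrt{S_2}+S_2\big).
\label{crit2}
\end{equation}
In every other form factor, too, the weight of the term linear in $\Theta$
is at most a constant times $1/(1+t)$, and the weight of the quadratic term
is bounded. All of them are therefore $O(\sqrt{S_2}+S_2)$.

It remains to let $N\to\infty$. If $S_2<\infty$, then $\tau$ is square
integrable and all the form factors converge by dominated convergence. If
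$S_2=\infty$ and $\kappa$ stays bounded, Eq.~(\ref{Rkappa}) shows that
$\tr\mathcal{R}\to\infty$. If $\kappa$ is unbounded, then
$K(t)\ge4K(0)/(4+t)$ implies $\|\Theta(t)\|\to1$ for each $t$, and
$\int dt\,\tr\Theta^2\to\infty$ by Fatou's lemma. We have shown that
\emph{the form factors of a heavy tower all converge if and only if
$S_2<\infty$, and they all tend to zero along a family of models if and only
if $S_2\to0$.}

The lower bounds in Eqs.~(\ref{crit1}) and (\ref{crit2}) carry over to the
flavor changing entries as follows. With one bulk fermion,
$|\mathcal{G}_{e\mu}|=\zeta\|\mathcal{G}\|$ and
$|\mathcal{R}_{e\mu}|=\zeta\tr\mathcal{R}$, so the criteria apply to the
decay amplitudes whenever $\zeta\ne0$. With two bulk fermions, as in
Refs.~\cite{GN,kitano}, each of the positive matrices
$X=\mathcal{G},\mathcal{R}$ has a null vector. If the $e$ and $\mu$
directions are along the sum and difference of this vector and the leading
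eigenvector, then $|X_{e\mu}|=\|X\|/2$. The criteria are then the conditions
for decoupling to hold for all orientations of the couplings in flavor
space.

\section{$\mu\to3e$ versus $\mu\to e\gamma$: a bound for any spectrum}

Even when $\mu\to3e$ depends on the cutoff, it obeys a lower bound that does
not. We divide the two rates, Eqs.~(3.7) and (3.6) of Ref.~\cite{ADGH}, and
complete the squares:
\begin{equation}
\frac{B(\mu\to3e)}{B(\mu\to e\gamma)}=\frac{\alpha}{12\pi}\left[
\Big|\frac{\mathcal{L}}{s_W^2\mathcal{G}_{e\mu}}-2\Big|^2
+2\Big|\frac{\mathcal{R}_{e\mu}}{\mathcal{G}_{e\mu}}+1\Big|^2
+4\ln\frac{m_\mu^2}{m_e^2}-17\right].
\label{ratio}
\end{equation}
Consider the heavy tower of one bulk fermion, with $\zeta\ne0$ and
$0<\theta_0^2\le1/6$. Of the weak angle we use only $1/5\le s_W^2\le1/4$.
Eqs.~(\ref{Fg})--(\ref{FB}) give
\begin{equation}
\frac{\mathcal{L}}{u_eu_\mu^*}=\int dt\,\big[w_L(t)\,\theta^2(t)
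+c(t)\,\theta^4(t)\big],
\end{equation}
with
\begin{align}
w_L&=\frac{4s_W^2+3(1-2s_W^2)t}{2(1+t)^2}
+s_W^2\,\frac{t(12+10t+t^2)}{3(1+t)^4}>0,\notag\\
c&=\frac{1-2s_W^2}{2}-|u_e|^2\,\frac{1+2t+t^2/4}{(1+t)^2}
\ \ge\ -\frac{3(1+2t)}{4(1+t)^2}\ \ge\ -2w_L .
\end{align}
Define the increasing function $f_L(x)=\int dt\,w_Lh_x$. By
Eq.~(\ref{Theta0}) we have $\theta_0^2h_{x_*}\le\theta^2(t)\le\theta_0^2$
and $0<\mathcal{G}_{e\mu}/(u_eu_\mu^*)\le\theta_0^2$. Together with
Eq.~(\ref{Rlow}) this gives
\begin{equation}
\frac{\mathcal{L}}{\mathcal{G}_{e\mu}}\ge(1-2\theta_0^2)f_L(x_*),\qquad
\frac{\mathcal{R}_{e\mu}}{\mathcal{G}_{e\mu}}\ge f_R(x_*).
\end{equation}
Since $f_L(x_*)\ge f_L(1)=3/4+7s_W^2/36$, the first bound exceeds
$1/2\ge2s_W^2$. Both expressions squared in Eq.~(\ref{ratio}) are therefore
positive, and
\begin{equation}
\frac{B(\mu\to3e)}{B(\mu\to e\gamma)}\ge\frac{\alpha}{12\pi}\left[
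\Big(\frac{(1-2\theta_0^2)f_L(x_*)}{s_W^2}-2\Big)^2
+2\big(f_R(x_*)+1\big)^2+4\ln\frac{m_\mu^2}{m_e^2}-17\right].
\label{bound}
\end{equation}
Up to terms of order $\ln x/x$,
\begin{equation}
f_R(x)=\frac43\ln x-\frac{37}{12},\qquad
f_L(x)=\frac32(\ln x-1)-2s_W^2f_R(x).
\end{equation}
For $\alpha=1/137$, $s_W^2=0.23$ and $\theta_0^2\le2\times10^{-3}$, the
ratio exceeds $0.28$ if $M_1\ge10$~TeV and $0.64$ if $M_1\ge100$~TeV.
The dipole operator alone would give $0.006$.

For degenerate heavy neutrinos at lowest order in the mixing, the ratio is
known to be a function of the common mass \cite{ADGH}. It is the right side
of Eq.~(\ref{bound}) with $\theta_0\to0$ and $f_{L,R}$ divided by $G(x_*)$.
As $G(x_*)\to1$ for $M_1\gg M_W$, our bound is asymptotically the best
possible. It shows that neither further modes nor stronger Yukawa couplings
can lower the ratio appreciably. A measured ratio would thus set an upper
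limit on $M_1$ without reference to the geometry.

\section{One extra dimension and the RS model}

With one extra dimension of finite conformal length $\ell$, and a smooth
warp factor and bulk mass, the modes solve a regular Sturm-Liouville
problem. The standard asymptotics of that problem give
$M_n\sim n\pi/\ell$, and the squared wavefunction on the brane tends to
$2/\ell$. The length cancels in
\begin{equation}
\sum_{M_n\le M}m_nm_n^\dagger=\frac2\pi\,\mathcal{Y}M+o(M),\qquad
\mathcal{Y}=v^2\,Y_5Y_5^\dagger ,
\label{weyl}
\end{equation}
where $v=174$~GeV and $Y_5$ is the five dimensional Yukawa matrix in the
units of the visible brane. Summation by parts gives
$K=[\mathcal{Y}+o(1)]/Q$ at large $Q$. The terms linear in $\Theta$
therefore converge in all the form factors.

For the quadratic terms, keep the modes with $M_n\le\Lambda$.
Eq.~(\ref{weyl}) implies $K-K_\Lambda=O(1/\Lambda)$ and
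$K_\Lambda=O(\Lambda/Q^2)$. In $\int dQ^2\,\Theta_\Lambda^2$, the region
$Q>\Lambda$ then contributes $O(1)$. For $Q<\Lambda$ we have
$\Theta_\Lambda^2=K^2+O(Q^{-3})+O(1/\Lambda Q)$, and the two corrections,
integrated from any fixed $Q$, also give $O(1)$. Thus
\begin{equation}
\mathcal{F}_Z=-\frac{\mathcal{Y}^2}{M_W^2}\ln\Lambda+o(\ln\Lambda),\qquad
\mathcal{F}_B=\frac{\mathcal{Y}_{ee}\mathcal{Y}_{e\mu}}{M_W^2}\ln\Lambda
+o(\ln\Lambda).
\label{log}
\end{equation}
A logarithm is what power counting suggests for the quartic terms of
Refs.~\cite{IP,GGST}. Eq.~(\ref{log}) shows that it is present, that higher
orders in the mixing leave its coefficient unchanged, and that the warping
and the bulk mass do not affect it. It also appears in $\mu$--$e$
conversion, where $\mathcal{F}_Z$ multiplies the weak charge of the nucleus.

In the RS model we can obtain the finite parts as well. Let $k$ be the
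curvature, $\epsilon$ the warp factor and $T=\epsilon k$. For a bulk fermion
of mass $\nu k$ with $\nu>1/2$, in the limit $\epsilon\to0$ at fixed $T$,
the spectrum is \cite{GN,kitano}
\begin{equation}
M_n=j_nT,\qquad J_{\nu-1/2}(j_n)=0,\qquad m_n=\sqrt2\,v\,z ,
\end{equation}
where $z$ is the flavor vector of dimensionless Yukawa couplings. We label
the bulk fermions by $a$ and put $p=Q/T$. The pole expansion of a ratio of
Bessel functions \cite{watson} gives
\begin{equation}
K=\frac{v^2}{T^2}\sum_az_az_a^\dagger\,\frac{r_a(p)}{p},\qquad
r(p)=\sum_n\frac{2p}{p^2+j_n^2}=\frac{I_{\nu+1/2}(p)}{I_{\nu-1/2}(p)}.
\label{KRS}
\end{equation}
Eqs.~(\ref{dipole}) and (\ref{KRS}) give the $\mu\to e\gamma$ amplitude of
the model to all orders in $vz/T$. The limit $p\to0$ yields the sum rule
$\sum_n2/j_n^2=1/(2\nu+1)$.

Now take $v\ll T$, and define for each bulk fermion
\begin{equation}
\eta=\frac{v^2\,zz^\dagger}{(2\nu+1)T^2},\qquad
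\ln\bar M=2(2\nu+1)\sum_n\frac{\ln M_n}{j_n^2}.
\end{equation}
The mass $\bar M$ is the geometric mean of the KK masses, weighted with the
squared mixing angles. At leading order in $v^2/T^2$ we may replace $\Theta$
by $K$, use the large $x$ limits of the loop functions in the single sums,
and replace the weight of the quadratic term in Eq.~(\ref{FB}) by its limit
at large $t$. With $M_W^2=g^2v^2/2$ this gives
\begin{align}
\mathcal{G}&=\sum_a\eta_a,\qquad
\mathcal{F}_\gamma=-\sum_a\eta_a
\Big(\frac13\ln\frac{\bar M_a}{M_W}+\frac7{12}\Big),\notag\\
\mathcal{F}_Z&=\sum_a\eta_a\Big(\frac52-3\ln\frac{\bar M_a}{M_W}\Big)
-\frac{2v^2}{g^2T^2}\sum_{a,b}z_az_a^\dagger z_bz_b^\dagger\,L_{ab},\notag\\
\mathcal{F}_B&=-2\mathcal{G}_{e\mu}
+\frac{2v^2}{g^2T^2}\sum_{a,b}z_{ea}z_{\mu a}^*|z_{eb}|^2L_{ab},
\qquad
L_{ab}=\int_0^\infty\frac{dp}{p}\,r_{a\Lambda}\,r_{b\Lambda},
\label{RSff}
\end{align}
where $r_\Lambda$ is the sum in Eq.~(\ref{KRS}) restricted to
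$j_n\le P\equiv\Lambda/T$. The expression for $\mathcal{G}$ is Kitano's
result \cite{kitano}.

The double sum $L\equiv L_{aa}$ can be reduced to the same mass $\bar M$.
Split the integral at $q=\sqrt P$. For $p<q$ we have $r-r_\Lambda=O(p/P)$,
so we may use the full function $r$ with an error $O(q/P)$. By the Bessel
recurrence relations $r$ obeys the Riccati equation $r^2=1-r'-2\nu r/p$. An
integration by parts then gives
\begin{equation}
\int_\delta^q\frac{dp}{p}\,r^2=\ln\frac q\delta-\Big[\frac rp\Big]_\delta^q
-(2\nu+1)\int_\delta^q\frac{dp}{p^2}\,r .
\end{equation}
The pole expansion gives
$\int_\delta^\infty dp\,r/p^2=\sum_nj_n^{-2}\ln(1+j_n^2/\delta^2)$. Letting
$\delta\to0$, we obtain
\begin{equation}
\int_0^q\frac{dp}{p}\,r^2=\ln\frac{qT}{\bar M}+\frac1{2\nu+1}+O(1/q).
\label{low}
\end{equation}
For $p>q$ we use that the number of zeros below $j$ is $j/\pi+O(1)$. The
summand in Eq.~(\ref{KRS}) is monotonic in $j_n$ and at most $2/p$, so
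$r_\Lambda=(2/\pi)\arctan(P/p)+O(1/p)$, uniformly in $P$. Substituting
$p=P\cot\varphi$ and integrating by parts,
\begin{equation}
\int_q^\infty\frac{dp}{p}\,r_\Lambda^2=\ln\frac Pq
-\frac8{\pi^2}\int_0^{\pi/2}d\varphi\,\varphi\ln\tan\varphi+o(1).
\label{high}
\end{equation}
The Fourier series of $\ln\tan\varphi$ shows that the last integral is
$\sum_{n\,\mathrm{odd}}n^{-3}=7\zeta_3/8$, where
$\zeta_3=\sum_nn^{-3}\simeq1.202$. Adding Eqs.~(\ref{low}) and (\ref{high}),
we find for $\Lambda/T\to\infty$
\begin{equation}
L=\ln\frac{\Lambda}{\bar M}+\frac1{2\nu+1}-\frac{7\zeta_3}{\pi^2}+o(1).
\label{L}
\end{equation}
The last constant is specific to a sharp cutoff on the KK masses. For two
different bulk masses $r_{a\Lambda}-r_{b\Lambda}$ is uniformly $O(p)$ and
$O(1/p)$, so
\begin{equation}
L_{ab}=\frac12(L_{aa}+L_{bb})
-\frac12\int_0^\infty\frac{dp}{p}\,(r_a-r_b)^2+o(1),
\end{equation}
with a convergent integral.

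As an illustration take one bulk fermion with $\nu=1$. Then $j_n=n\pi$,
$\bar M\simeq1.77M_1$ and, asymptotically, $L\simeq\ln(\Lambda/M_1)-1.09$.
The limit $B(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} means
$|\mathcal{G}_{e\mu}|\lesssim1.3\times10^{-5}$, or
$M_1\gtrsim87\,|z_ez_\mu|^{1/2}$~TeV. At $M_1=90$~TeV,
\begin{equation}
\frac{\mathcal{R}_{e\mu}}{\mathcal{G}_{e\mu}}
=\frac83\ln\frac{\bar M}{M_W}-\frac{37}{12}+\frac{6|z|^2}{g^2}\,L
\simeq17+14\,|z|^2L .
\end{equation}
For couplings of order one the cutoff dependent term is as large as the
rest. The first mode alone supplies a fraction $6/\pi^2$ of the dipole
amplitude, but it gives only $L=2/\pi^2$. A single mode is thus a fair guide
to $\mu\to e\gamma$ and a poor one to the quartic term in $\mu\to3e$.

\section{Discussion}

The mass suppression of the mixing angles, which decouples each mode
separately \cite{CL}, decouples the tower from $\mu\to e\gamma$ precisely
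when $S_1\to0$. For $\mu\to3e$ the condition is $S_2\to0$, which is
stronger. The RS model separates the two. At fixed $z$ it has
$S_1\propto T^{-2}$ and $S_2\propto T^{-2}\ln(\Lambda/T)$ for
$\Lambda\gg T$. If $T\to\infty$ with $\Lambda/T$ fixed, both decays vanish.
If the cutoff is removed first, only $\mu\to e\gamma$ has a limit.

The divergence signals sensitivity to physics at short distances, and such
physics can remove it. An example is a brane kinetic term for the singlets,
which is known to soften the couplings of high KK modes \cite{APS}. Take the
kinetic matrix of $\psi^R$ to be $1+\lambda\,m^\dagger m$ with $\lambda>0$.
After the fields are normalized, the algebra of Sec.~2 replaces $K$ by
\begin{equation}
m\,(A+\lambda Q^2m^\dagger m)^{-1}m^\dagger
=\frac{K}{1+\lambda Q^2K}\le\frac1{\lambda Q^2}.
\end{equation}
Eqs.~(\ref{Fg})--(\ref{FB}) then converge for any number of extra
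dimensions.

Our results are exact in the mixing, but they are one-loop results. They
describe the physical rates only while the Yukawa interaction is
perturbative up to the cutoff. They do not include flavor violation from
other sources, such as contact operators at the cutoff or the additional
charged scalars considered in Ref.~\cite{CL}. Majorana masses add further
terms to the $Z$ penguin and the box, which we have not analyzed. Finally,
the bound (\ref{bound}) needs all modes to couple to one direction in flavor
space. With several bulk fermions the summation formulas and the matrix
inequalities still hold, but different towers can cancel in a given $e\mu$
entry.

\end{document}
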